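\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}{Question}
\newtheorem*{theorem*}{Theorem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\CH}{\mathsf{CH}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{Forcing the $\Pi^1_n$-Uniformization Property\\ with a $\sigma$-Centered Partial Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

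\begin{abstract}
We give a short proof of Hoffelner's theorems that the $\Pi^1_3$-uniformization property can be forced over $L$, and the $\Pi^1_{n+3}$-uniformization property over $M_n$. Reals are coded by a variant of Hechler forcing, and the uniformizing function is chosen by Zorn's lemma. The argument needs only a good projective wellorder and generic absoluteness, so it treats all these ground models at once. The resulting forcing is $\sigma$-centered.
\end{abstract}

\section{Introduction}

Every relation between reals has a choice function, and it is a classical problem to determine how simply such a function can be defined. By a \emph{uniformization} of $A\subseteq 2^\omega\times2^\omega$ we mean a function $U\subseteq A$ with the same domain as $A$.

\begin{definition}
The $\Gamma$-uniformization property is the statement that each relation in the pointclass $\Gamma$ has a uniformization whose graph is again in $\Gamma$.
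\end{definition}

Kond\^o \cite{Kondo} proved this property for $\Pi^1_1$. For $\Pi^1_3$ it fails in $L$ by the work of Addison \cite{Addison}, and it follows from projective determinacy by the work of Moschovakis \cite{Mos71}. Hoffelner \cite{H1} showed that it has no large cardinal strength, and lifted this result to the higher projective levels.

\begin{theorem*}[Hoffelner]
Some generic extension of $L$ satisfies the $\Pi^1_3$-uniformization property.
\end{theorem*}

\begin{theorem*}[Hoffelner]
For $1\le n<\omega$, some generic extension of $M_n$, the canonical inner model with $n$ Woodin cardinals, satisfies the $\Pi^1_{n+3}$-uniformization property.
\end{theorem*}

We give a simpler proof of both theorems. A wellorder $\lhd$ of the reals is \emph{$\Sigma^1_k$-good} if it has order type $\omega_1$ and the relation ``$e$ codes an enumeration of $\{y:y\unlhd x\}$'' is $\Sigma^1_k$. We derive both theorems from the following one.

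\begin{theorem}\label{main}
Let $2\le k<\omega$ and assume the following.
\begin{enumerate}
\item[\textup{(H1)}] The reals have a $\Sigma^1_k$-good wellorder.
\item[\textup{(H2)}] If $\QQ$ is c.c.c.\ of size at most $\aleph_1$, $\PP$ is a complete, possibly trivial, subforcing of $\QQ$, and $G\subseteq\QQ$ is generic, then $\Sigma^1_k$ formulas with real parameters are absolute between $V[G\cap\PP]$ and $V[G]$.
\end{enumerate}
Then a $\sigma$-centered partial order of size $\aleph_1$ forces $\CH$ and the $\Pi^1_{k+1}$-uniformization property, both lightface and boldface.
\end{theorem}

Our point of comparison is the November 2026 version of \cite{H1}. Hoffelner \cite{H3} has since forced $\Pi^1_n$-uniformization over $L$ for each fixed $n\geq4$ as well. That work takes the case $n=3$ from \cite{H1} and builds on its rank construction. We do not reprove it here.

Both halves of the proof in \cite{H1} are replaced. The coding there combines an independent sequence of Suslin trees built from $\diamondsuit$, Cohen subsets of $\omega_1$, David's localization and almost disjoint forcing, and it is developed a second time over $M_n$ using fine structure. We code a real by making one family of functions bounded, and a $\Delta$-system argument shows that nothing else gets coded. The values of the uniformizing function are selected in \cite{H1} by transfinite hierarchies of allowable forcings, with ranks, coherent choice functions and preservation lemmas for these. We instead take a maximal rule for assigning values, and no ranks occur.

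Several ideas of \cite{H1} remain essential. These are the plan of coding all pairs except the selected ones, the division of pairs into those which persist in $A$ and those which can be forced out of it, the use of mutually generic copies of an iteration, and the selection of a newly added value after which the construction restarts under more restrictions. The closest precedent for our maximality argument is in Hoffelner's work on second-order pointclasses \cite{H2}, where no reals are added and values are assigned one at a time until none is left to assign. Dominating forcing and its iteration along a well-founded partial order are due to Hechler \cite{Hechler}. Making sets of reals projective by forcing with a definable ground model family goes back to Jensen and Solovay \cite{JS} and Harrington \cite{Harrington}. Our family is a strongly Luzin set, a standard object under $\CH$; see for instance \cite{Todorcevic}.

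Section~\ref{sec:prelim} introduces the coding, the iterations and the rules. Section~\ref{sec:ext} proves Theorem~\ref{main} and the result for $L$. Section~\ref{sec:Mn} deduces the result for $M_n$ from two classical theorems.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Until the end of the proof of Theorem~\ref{main} we assume (H1) and (H2). In particular $\CH$ holds. Pointclasses are lightface. Reals are elements of $2^\omega$, identified with subsets of $\omega$. We identify a pair of reals with the real
\[
\pair{x,y}=\{0\}\cup\{2n+1:n\in x\}\cup\{2n+2:n\in y\}.
\]
So a partial function on the reals is a set of reals, and $\varnothing$ is not a pair. Names for reals are always nice names, and $\pair{\dot x,\dot y}$ is the obvious nice name for a pair.

\subsection{The coding forcing}

Let $\mathcal C$ be the space of all functions $c:2^{<\omega}\to\omega$, with the product topology. Its elements are coded by reals in a fixed recursive way.

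\begin{lemma}\label{luzin}
There is a sequence $\pair{c_\alpha:\alpha<\omega_1}$ in $\mathcal C$ with the following properties.
\begin{enumerate}
\item If $1\le l<\omega$ and $Y$ is an uncountable set of pairwise disjoint injective $l$-tuples from $\omega_1$, then $\{(c_{\alpha_1},\dots,c_{\alpha_l}):(\alpha_1,\dots,\alpha_l)\in Y\}$ is dense in some nonempty open subset of $\mathcal C^l$.
\item The set $\{c_\alpha:\alpha<\omega_1\}$ is $\Sigma^1_k$ in every extension by a c.c.c.\ forcing of size at most $\aleph_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a_\alpha$ be the $\alpha$-th real in the good wellorder $\lhd$. By the Baire category theorem, let $c_\alpha$ be the $\lhd$-least point which lies in every dense subset of $\mathcal C$ that is $\Sigma^0_1$ in finitely many of the $a_\beta$, $\beta\le\alpha$, and $c_\beta$, $\beta<\alpha$.

(1) We claim that $(c_{\alpha_1},\dots,c_{\alpha_l})\in W$ whenever $W\subseteq\mathcal C^l$ is dense and $\Sigma^0_1(a_\gamma)$, and $\gamma\le\alpha_1<\dots<\alpha_l$. For $l=1$ this holds by definition. Let $l>1$. For each nonempty basic open $B\subseteq\mathcal C$, the projection of $W\cap(\mathcal C^{l-1}\times B)$ to $\mathcal C^{l-1}$ is dense and $\Sigma^0_1(a_\gamma)$. By induction it contains $\vec c=(c_{\alpha_1},\dots,c_{\alpha_{l-1}})$. So the section of $W$ at $\vec c$ is dense. It is $\Sigma^0_1(a_\gamma,\vec c\,)$, and hence contains $c_{\alpha_l}$.

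By permuting coordinates, the claim extends to all injective tuples of ordinals $\geq\gamma$. If the set in (1) were nowhere dense, it would miss a dense open set $W$, which is $\Sigma^0_1(a_\gamma)$ for some $\gamma$. But some tuple in $Y$ lies entirely above $\gamma$, a contradiction.

(2) Let $\theta(w,c)$ say that $w$ codes a wellorder with a last point, and that pairs $(a^j,c^j)$ can be assigned to its points $j$ according to the above recursion so that $c^j=c$ at the last point. Each step of the recursion selects the $\lhd$-least real with an arithmetic property, so $\theta$ is $\Sigma^1_k$ by goodness. In $V$, $\theta(w,c)$ holds if and only if for some $\alpha$ the order type of $w$ is $\alpha+1$ and $c=c_\alpha$. By (H2) these instances of $\theta$ remain true in the extension, and so does the $\Pi^1_k$ sentence
\[
\forall w,w',c,c'\ \bigl(\theta(w,c)\land\theta(w',c')\land w\cong w'\ \rightarrow\ c=c'\bigr).
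\]
Every countable ordinal of the extension has a code in $V$. Hence $\exists w\,\theta(w,c)$ defines $\{c_\alpha:\alpha<\omega_1\}$ there.
\end{proof}

For a real $z$ put
\[
\Phi(z)\quad\Longleftrightarrow\quad
\exists d\in\omega^\omega\ \forall\alpha<\omega_1\ \exists n_0\ \forall n\geq n_0\ \ c_\alpha(z\res n)\le d(n).
\]
This predicate is $\Sigma^1_{k+1}$ in every extension as in Lemma~\ref{luzin}(2).

\begin{definition}
Let $D=\omega^{<\omega}\times[\omega_1]^{<\omega}$. We call $\sigma$ the stem and $E$ the side set of $(\sigma,E)\in D$. For a real $z$, the forcing $\DD(z)$ is $D$ with the following order: $(\tau,E')\le(\sigma,E)$ if $\sigma\subseteq\tau$, $E\subseteq E'$, and
\[
c_\alpha(z\res n)\le\tau(n)\qquad\text{for all }\alpha\in E\text{ and }|\sigma|\le n<|\tau|.
\]
\end{definition}

Enlarging the side set while keeping the stem gives an extension in $\DD(z)$ for every $z$.

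\subsection{Coding iterations and their blocks}

We iterate these forcings with finite support along partial orders. An \emph{initial segment} of a partial order $(I,\preceq)$ is a downward closed subset. We write $I_i=\{j:j\preceq i\}$ and $I_{\prec i}=\{j:j\prec i\}$.

\begin{definition}\label{diagram}
A diagram is a nonempty set $I\subseteq\omega_2$ of at most $\aleph_1$ nodes, together with
\begin{enumerate}
\item a well-founded partial order $\preceq$ on $I$ in which any two nodes have a greatest lower bound;
\item for each $i\in I$ a name $\dot z_i$, which is either empty or a $\PP_{I_j}$-name for a real, for some $j\prec i$;
\item for each $i\in I$ an arbitrary wellorder of $I_i$.
\end{enumerate}
Here, for an initial segment $J$, the forcing $\PP_J$ consists of all finite partial functions from $J$ to $D$. Its order is defined by recursion along $\prec$: we put $q\le p$ if $\dom p\subseteq\dom q$ and, for all $i\in\dom p$,
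\[
q\res I_{\prec i}\ \Vdash_{\PP_{I_{\prec i}}}\ q(i)\le p(i)\text{ in }\DD(\dot z_i).
\]
\end{definition}

Restriction to an initial segment preserves $\le$, and transitivity follows by induction along $\prec$. We write $\Vdash_J$ for forcing with $\PP_J$. Given a generic $G\subseteq\PP_I$, put $G_J=G\cap\PP_J$ and $z_i=\dot z_i^G$. A real is \emph{coded in $J$} if it equals $z_i$ for some $i\in J$.

A \emph{block} is a diagram with a greatest node. The \emph{blocks of $I$} are the sets $I_i$ with the inherited structure. We write $s\sqsubseteq I$ if $s$ is a block of $I$, and $s\sqsubset I$ if moreover $s\ne I$. The blocks of $I$ are well-founded under inclusion, and the intersection of two of them is again one.

A bijection between sets of nodes acts on conditions, and hence on names, by renaming. An \emph{isomorphism} of diagrams is a bijection $\pi$ which preserves $\preceq$ and the wellorders and satisfies $\pi\dot z_i=\dot z_{\pi(i)}$. By induction it is an isomorphism of the associated forcings. An \emph{embedding} $\pi:s\to I$ is an isomorphism of the block $s$ onto a block of $I$. The only purpose of clause (3) of Definition~\ref{diagram} is to ensure that
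\begin{equation}\label{rigid}
\text{an embedding of $s$ into $I$ is determined by its range.}
\end{equation}

We build diagrams by three operations.
\begin{itemize}
\item If $r\sqsubseteq I$ and $r\sqsubseteq t$ for a block $t$, we can \emph{attach a copy of $t$ over $r$}. That is, we rename the nodes of $t\setminus r$ so that they are not in $I$, and take the union of the two structures. Then $I$ and the copy are initial segments of the union, and they intersect in $r$. Greatest lower bounds still exist: for $i\in I$ and $j$ in the copy take $(i\wedge h)\wedge(j\wedge h)$, where $h$ is the greatest node of $r$.
\item We can take the union of a chain of at most $\aleph_1$ diagrams, each an initial segment of the later ones.
\item We can turn $I$ into a block $I^+$ by adding a new greatest node, which carries the empty name and any wellorder.
\end{itemize}

\begin{lemma}\label{basic}
Let $I$ be a diagram, let $J,K$ be initial segments of $I$, and let $G\subseteq\PP_I$ be generic.
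\begin{enumerate}
\item $\PP_I$ is $\sigma$-centered and has size $\aleph_1$. Hence there are only $\aleph_1$ many $\PP_I$-names for reals.
\item If $p\in\PP_I$, $q\in\PP_J$ and $q\le p\res J$, then $q*p:=q\cup p\res(I\setminus J)$ extends both $q$ and $p$. Hence $\PP_J$ is a complete subforcing of $\PP_I$, and any statement about $V[G_J]$ and $\PP_J$-names which is forced by $p$ is forced by $p\res J$.
\item Every real in $V[G_J]\cap V[G_K]$ belongs to $V[G_{J\cap K}]$.
\item Let $r\sqsubseteq t$ be blocks, and let $\pi_n:t\to I$, $n<\omega$, be embeddings which are the identity on $r$, with the sets $\pi_n[t\setminus r]$ pairwise disjoint. If $q\in\PP_t$ and $q\res r\in G$, then $\pi_nq\in G$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) As $|I|\le2^{\aleph_0}$, the product $(\omega^{<\omega})^I$ of discrete spaces has a countable dense subset. The stems of any condition agree with some member of this subset. Finitely many conditions whose stems agree with the same member have a common extension, obtained by taking unions of side sets. Names are counted using $\CH$.

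(2) At a node of $J$, the requirement for $q*p\le p$ is the same as that for $q\le p\res J$. All other requirements compare a value with itself.

(3) Let $x=\dot x^G$, and let $p\in G$ force $\dot x=\dot x'$, where $\dot x$ is a $\PP_J$-name and $\dot x'$ is a $\PP_K$-name. Put $H=J\cap K$. Suppose that $q\le p$ decides ``$n\in\dot x$''. By (2), $q_1=(q\res J)*p$ decides it in the same way. Applying (2) to $K$ and $\dot x'$, so does
\[
(q_1\res K)*p=(q\res H)*p.
\]
Now consider the conditions $g*p$ with $g\in G_H$ and $g\le p\res H$. They are pairwise compatible by (2). Taking $q\in G$ above, we see that for each $n$ one of them decides ``$n\in\dot x$'' in agreement with $x$. So $x$ can be defined in $V[G_H]$.

(4) Given $p\le q\res r$ in $\PP_I$, choose $n$ such that $\pi_n[t\setminus r]$ is disjoint from $\dom p$. As in (2), $p\cup(\pi_nq)\res\pi_n[t\setminus r]$ extends $p$ and $\pi_nq$. The claim follows by density.
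\end{proof}

\begin{lemma}\label{exact}
Let $I$ be a diagram and let $G\subseteq\PP_I$ be generic. In $V[G]$, a real $z$ satisfies $\Phi(z)$ if and only if it is coded in $I$.
\end{lemma}

\begin{proof}
We can always add an ordinal to the side set $E$ at a node $i$. We can also lengthen a stem of length $n$ by any number which bounds $c_\alpha(u)$ for all $\alpha\in E$ and $u\in2^n$. By density, the union of the stems at $i$ of the conditions in $G$ witnesses $\Phi(z_i)$.

Conversely, suppose that some $p$ forces that $\dot d$ witnesses $\Phi(\dot z)$ and that $\dot z\ne\dot z_i$ for all $i\in I$. For each $\alpha<\omega_1$ choose $p_\alpha\le p$ and $n_\alpha$ with
\[
p_\alpha\Vdash\forall n\geq n_\alpha\ \ c_\alpha(\dot z\res n)\le\dot d(n).
\]
Let $E_\alpha$ consist of $\alpha$ and all members of the side sets of $p_\alpha$. There is an uncountable $Y\subseteq\omega_1$ such that, for $\alpha,\beta\in Y$,
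\begin{itemize}
\item $n_\alpha=n_\beta$, and the sets $\dom p_\alpha$ form a $\Delta$-system with root $R$;
\item the sets $E_\alpha$ form a $\Delta$-system with root $E$, and $E_\alpha\setminus E$ is listed without repetition as $\alpha^1,\dots,\alpha^l$, where $\alpha^1=\alpha$ and $l$ is fixed;
\item for $i\in R$, $p_\alpha(i)$ arises from $p_\beta(i)$ by replacing each $\beta^j$ in the side set with $\alpha^j$.
\end{itemize}
By Lemma~\ref{luzin}(1) the points $\vec c_\alpha=(c_{\alpha^1},\dots,c_{\alpha^l})$, $\alpha\in Y$, are dense in some nonempty basic open set $O$. Fix $\beta\in Y$ with $\vec c_\beta\in O$.

Extend $p_\beta$ so as to decide, for each $i\in R$, a place at which $\dot z$ and $\dot z_i$ differ. Let $N\geq n_\beta$ exceed these places and the lengths of the finitely many strings on which $O$ depends. Extending further, we get $q\le p_\beta$, $u\in2^N$ and $v<\omega$ such that
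\[
q\Vdash\ \dot z\res N=u\ \land\ \dot d(N)=v\ \land\ \forall i\in R\ (u\not\subseteq\dot z_i).
\]
Let $N'\geq N$ bound the lengths of the stems of $q$. Consider the tuples which agree with $\vec c_\beta$ on all strings of length at most $N'$, except that their first entry has value $v+1$ at $u$. They form a nonempty open subset of $O$, which therefore contains $\vec c_\alpha$ for infinitely many $\alpha\in Y$. Choose such an $\alpha$ with $\dom p_\alpha\cap\dom q=R$.

Let $q'$ be the condition with domain $\dom q\cup\dom p_\alpha$ which agrees with $q$ and $p_\alpha$ outside $R$, and which at $i\in R$ has the stem of $q(i)$ and the union of the two side sets. Clearly $q'\le q$. For $q'\le p_\alpha$ we need only check the nodes $i\in R$. Let $\tau$ be the stem of $q(i)$, and let $\sigma$ be the common stem of $p_\alpha(i)$ and $p_\beta(i)$. Let $\gamma$ be in the side set of $p_\alpha(i)$, and let $\gamma'$ be its counterpart in $p_\beta(i)$. The functions $c_\gamma$ and $c_{\gamma'}$ agree on all strings of length at most $N'$ other than $u$. Moreover $q\res I_{\prec i}$ forces $u\not\subseteq\dot z_i$, by Lemma~\ref{basic}(2). Since $q\le p_\beta$, we get
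\[
q\res I_{\prec i}\Vdash\ c_\gamma(\dot z_i\res n)=c_{\gamma'}(\dot z_i\res n)\le\tau(n)
\qquad(|\sigma|\le n<|\tau|).
\]
Thus $q'\le p_\alpha$. But then $q'$ forces $v+1=c_\alpha(\dot z\res N)\le\dot d(N)=v$, a contradiction.
\end{proof}

\subsection{Motivation for the rules}

Fix a $\Pi^1_{k+1}$ formula $A(x,y)$. We want a diagram whose uncoded reals form a uniformization of $A$. By Lemma~\ref{exact} this uniformization will be $\Pi^1_{k+1}$. By (H2), a failure of $A(x,y)$ passes upward from $V[G_J]$ to $V[G]$. It passes downward if $V[G_J]$ contains $x$, $y$ and a witness for the leading existential quantifier. The rest of this subsection is informal and is not used in the proofs.

Pretend first that coding adds no reals. Call a partial function $F$ sound if $F\subseteq A$ holds after every iteration which codes no member of $F$. Enlarging $F$ leaves fewer iterations to consider, so there is a maximal sound $F$. If $x\notin\dom F$, then every pair $\pair{x,y}$ can be forced out of $A$ without coding a member of $F$, for otherwise we could add it to $F$. Force all these pairs out and code everything outside $F$. Then $F$ is as desired.

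In reality $F$ must be prescribed on the reals of all future iterations, and in the same way on all copies of a block. If $x$ first appears in the block $s$, then $x$ tells us which copy of $s$ we are in, so we may give it any value from that block. If a suitable value appears only later than $x$, we have to single out one copy. We do so by absorbing that copy into a base $m$ which is never copied again.

\subsection{Persistence and maximal rules}

Let $m$ be a block. A diagram $I$ is \emph{over $m$} if $m\sqsubseteq I$ and every node of $I\setminus m$ is above all nodes of $m$. An \emph{$m$-block} is a block over $m$. An \emph{$m$-embedding} is an embedding between $m$-blocks which is the identity on $m$.

Let $I$ be over $m$, let $G\subseteq\PP_I$ be generic, and let $s\sqsubseteq I$ be an $m$-block. A real $x$ is \emph{born at $s$} (over $m$) if $x\in V[G_s]$ and $x\notin V[G_r]$ for all $m$-blocks $r\sqsubset s$. This is a statement about $V[G_s]$. All reals of $V[G_m]$ are born at $m$. By well-foundedness, every real of $V[G_s]$ is born at some $m$-block of $s$. By Lemma~\ref{basic}(3), for all $m$-blocks $r,s\sqsubseteq I$,
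\begin{equation}\label{birth}
x\text{ is born at }s\text{ and }x\in V[G_r]\quad\Longrightarrow\quad s\sqsubseteq r.
\end{equation}

\begin{definition}
A rule over $m$ is a function $F$ which assigns to each $m$-block $s$ a $\PP_s$-name $\dot F_s$, consisting of pairs $(\dot z,p)$ with $\dot z$ a name for a real, such that
\begin{enumerate}
\item[\textup{(R1)}] $\Vdash_s$ ``$\dot F_s$ is a partial function from reals to reals'';
\item[\textup{(R2)}] for every $m$-embedding $\pi:s\to t$,
\[
\Vdash_t\ \pi\dot F_s=\{\pair{x,y}\in\dot F_t:x\in V[\dot G_{\pi[s]}]\}.
\]
\end{enumerate}
An $m$-block $s$ obeys $F$ if $\Vdash_s\dot z_i\notin\dot F_s$ for all $i\in s$. The rule $F$ is sound if $m$ obeys $F$ and, for every $s$ which obeys $F$,
\[
\Vdash_s\ \forall\pair{x,y}\in\dot F_s\ \ A(x,y).
\]
\end{definition}

We write $F_s$ for the value of $\dot F_s$ in a given extension. If $s\sqsubseteq t$ are $m$-blocks, then (R2) gives $F_s=F_t\cap V[G_s]$. So obedience passes from a block to its $m$-blocks, and by (R2) also to their copies under $m$-embeddings. For the same reason, if $I$ is over $m$, then
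\begin{equation}\label{cap}
\text{all $m$-blocks of $I$ obey $F$}\quad\Longrightarrow\quad I^+\text{ obeys }F.
\end{equation}

The rules over $m$ form a set. We order it by putting $F\subseteq F'$ if $\dot F_s\subseteq\dot F'_s$ for all $s$. In this case every block which obeys $F'$ obeys $F$. If $m'$ is an $m$-block, then so is every $m'$-block, and we let $F|m'$ be the restriction of $F$ to the $m'$-blocks. This is a rule over $m'$. It is sound if $F$ is sound and $m'$ obeys $F$.

\begin{lemma}\label{zorn}
The union of a nonempty chain of sound rules over $m$ is a sound rule. Hence every sound rule over $m$ is contained in a maximal sound rule over $m$.
\end{lemma}

\begin{proof}
The union is formed separately for each $s$. Conditions (R1), (R2) and the obedience of $m$ are preserved by increasing unions. If $s$ obeys the union, it obeys each member of the chain. So $\PP_s$ forces that the pairs contributed by any member are in $A$. Now apply Zorn's lemma.
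\end{proof}

Let $s$ obey $F$, let $p\in\PP_s$, and let $\dot x,\dot y$ be $\PP_s$-names for reals. The triple $(p,\dot x,\dot y)$ is \emph{$F$-persistent at $s$} if
\[
p\Vdash_t A(\dot x,\dot y)\quad\text{for every $m$-block $t\sqsupseteq s$ which obeys $F$.}
\]
Persistence is preserved when $p$ is strengthened. It is also preserved by isomorphisms of $s$ which fix $m$, since these extend to any $t\sqsupseteq s$ by renaming nodes.

\begin{lemma}\label{key}
Let $F$ be a maximal sound rule over $m$, and let $(p,\dot x,\dot y)$ be $F$-persistent at $s$. Suppose that $p$ forces that $\dot x$ is born at $s$ and that $\pair{\dot x,\dot y}$ is not coded in $m$. Then $p\Vdash_s\dot x\in\dom\dot F_s$.
\end{lemma}

\begin{proof}
Otherwise strengthen $p$ so that it forces $\dot x\notin\dom\dot F_s$. For each $m$-block $t$ put
\[
\dot F'_t=\dot F_t\cup\{(\pair{\pi\dot x,\pi\dot y},\pi p):\ \pi:s\to t\text{ is an $m$-embedding}\}.
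\]
The identity on $s$ shows that $F'\neq F$. We contradict maximality by showing that $F'$ is a sound rule.

Let $G\subseteq\PP_t$ be generic. Each $\pi$ with $\pi p\in G$ contributes a pair $\pair{x_\pi,y_\pi}$. The real $x_\pi$ is born at $\pi[s]$, and by (R2) it is not in $\dom F_t$. By \eqref{birth} and \eqref{rigid}, $x_\pi$ determines $\pi$. So $F'_t$ is a function, which proves (R1).

Let $\rho:r\to t$ be an $m$-embedding. By \eqref{birth}, $x_\pi\in V[G_{\rho[r]}]$ if and only if $\pi[s]\sqsubseteq\rho[r]$. This holds if and only if $\pi=\rho\circ\pi'$ for an $m$-embedding $\pi':s\to r$. So the new pairs with first coordinate in $V[G_{\rho[r]}]$ are exactly the new pairs named by $\rho\dot F'_r$. This proves (R2).

If $s\ne m$, then $\dot F'_m=\dot F_m$. If $s=m$, the only new element of $\dot F'_m$ is $(\pair{\dot x,\dot y},p)$, and $p$ forces that this pair is not coded in $m$. In both cases $m$ obeys $F'$.

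Finally let $t$ obey $F'$. Then $t$ obeys $F$. So the pairs in $F_t$ satisfy $A$ by the soundness of $F$, and $\pair{x_\pi,y_\pi}$ satisfies $A$ because $(\pi p,\pi\dot x,\pi\dot y)$ is $F$-persistent at $\pi[s]$.
\end{proof}

\section{The model of uniformization}\label{sec:ext}

The final diagram is the union of $\omega_1$ many bases. The next lemma passes from one base to the next.

\begin{lemma}\label{step}
Let $F$ be a maximal sound rule over $m$. There are an $m$-block $m'$ and a maximal sound rule $F'\supseteq F|m'$ over $m'$ such that the following hold for every generic $G\subseteq\PP_{m'}$.
\begin{enumerate}
\item Every real in $V[G_m]\setminus F_m$ is coded in $m'$.
\item If $\pair{x,y}$ is coded in $m'$ but not in $m$, and $V[G]\models A(x,y)$, then $x\in\dom F'_{m'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We define diagrams $I^0\subseteq I^1\subseteq\cdots$ over $m$. To obtain $I^0$, put one new node immediately above $m$ for each $\PP_m$-name $\dot z$ for a real with $\Vdash_m\dot z\notin\dot F_m$, and let this node carry $\dot z$.

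Call an $m$-block of a diagram \emph{inner} if it is properly contained in another block of that diagram. The empty name is among the names just used, so $m$ is inner in $I^0$. To obtain $I^{n+1}$, do the following for every inner $m$-block $s$ of $I^n$.
\begin{enumerate}
\item[(a)] For every triple $(p,\dot x,\dot y)$ which is not $F$-persistent at $s$, choose $t\sqsupseteq s$ obeying $F$ and $q\le p$ in $\PP_t$ with $q\Vdash_t\neg A(\dot x,\dot y)$. Attach $\omega$ copies of $t$ over $s$.
\item[(b)] For every $m$-block $r\sqsubset s$, attach $\omega$ copies of $s$ over $r$.
\end{enumerate}
By Lemma~\ref{basic}(1), each round adds at most $\aleph_1$ nodes. Put $I=\bigcup_nI^n$ and $m'=I^+$. The $m$-blocks of $I^0$ obey $F$ by (R2), and we only attach copies of blocks which obey $F$. So $m'$ obeys $F$ by \eqref{cap}. Let $F'\supseteq F|m'$ be a maximal sound rule over $m'$.

For (1), let $z\in V[G_m]\setminus F_m$. Mixing a name for $z$ with the empty name gives a name for $z$ which is forced to lie outside $\dot F_m$. This name is carried by a node of $I^0$.

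For (2), the word ``inner'' refers to $I$, and births are over $m$ unless we say otherwise. We make two observations. First, copies are attached only over blocks which are already inner. So the copies of $s$ attached in (b) never become inner. Second, by Definition~\ref{diagram}(2) every real coded in $m'$ lies in $V[G_s]$ for an inner $s$, and is therefore born at an inner block. Together with \eqref{birth} these observations give:
\begin{equation}\label{fresh}
\text{a real born at a copy of $s$ attached in (b) is not coded in $m'$.}
\end{equation}

Let $\pair{x,y}$ be as in (2). It is born at an inner block $s$, and $x$ is born at some $r\sqsubseteq s$. Fix a $\PP_r$-name $\dot x$ for $x$ and a $\PP_s$-name $\dot y$ for $y$. Consider the $p\in\PP_s$ for which $(p,\dot x,\dot y)$ is $F$-persistent at $s$, together with the restrictions $q\res s$ of the conditions chosen in (a) for these two names. They form a dense subset of $\PP_s$.

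Suppose that such a restriction $q\res s$ is in $G$. By Lemma~\ref{basic}(4), $\pi q\in G$ for one of the attached copies $\pi[t]$. Then $A(x,y)$ fails in $V[G_{\pi[t]}]$ and hence in $V[G]$, contrary to assumption. So there is $p\in G_s$ such that $(p,\dot x,\dot y)$ is $F$-persistent at $s$. We may assume that $p$ forces that $\dot x$ is born at $r$, and that $\pair{\dot x,\dot y}$ is born at $s$ and not coded in $m$.

If $r=s$, then Lemma~\ref{key} gives $x\in\dom F_s\subseteq\dom F'_{m'}$.

If $r\sqsubset s$, then by Lemma~\ref{basic}(4) we have $\pi p\in G$ for one of the copies $\pi[s]$ attached over $r$ in (b). Here $\pi\dot x=\dot x$. Put $y'=(\pi\dot y)^G$. The pair $\pair{x,y'}$ is born at $\pi[s]$, so by \eqref{fresh} it is not coded in $m'$. Let $p'\le\pi p$ be a condition in $G$ which forces this. The triple $(\pi p,\dot x,\pi\dot y)$ is $F$-persistent at $\pi[s]$. Every $m'$-block which obeys $F'$ also obeys $F$ and has $\pi[s]$ as a block. Hence $(p',\dot x,\pi\dot y)$ is $F'$-persistent at $m'$. Over the base $m'$, every real of $V[G]$ is born at $m'$. So Lemma~\ref{key}, applied to $F'$ at the block $m'$, gives $x\in\dom F'_{m'}$.
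\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\pair{\varphi_e:e<\omega}$ recursively enumerate the $\Pi^1_{k+1}$ formulas in two real variables. Take $A$ to be universal, so that $A(0^e1{}^\frown x,y)$ is provably equivalent to $\varphi_e(x,y)$. It suffices to uniformize $A$. This also covers the boldface sets, since a real parameter can be made part of $x$.

We construct blocks $m_\delta$ and maximal sound rules $F^\delta$ over $m_\delta$, for $\delta<\omega_1$, such that
\[
\varepsilon<\delta\quad\Longrightarrow\quad
m_\delta\text{ is an $m_\varepsilon$-block and }F^\varepsilon|m_\delta\subseteq F^\delta.
\]
In particular $m_\delta$ obeys $F^\varepsilon$ for $\varepsilon\le\delta$. Let $m_0$ be a single node with the empty name. The empty rule over $m_0$ is sound, so Lemma~\ref{zorn} gives $F^0$. At successor steps use Lemma~\ref{step}. At a limit $\delta$ put $m_\delta=(\bigcup_{\varepsilon<\delta}m_\varepsilon)^+$. By \eqref{cap} this block obeys each $F^\varepsilon$, $\varepsilon<\delta$. So the rules $F^\varepsilon|m_\delta$ form a chain of sound rules over $m_\delta$, and Lemma~\ref{zorn} gives $F^\delta$.

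Let $I=\bigcup_{\delta<\omega_1}m_\delta$. By Lemma~\ref{basic}(1), $\PP_I$ is $\sigma$-centered, has size $\aleph_1$ and forces $\CH$. Let $G\subseteq\PP_I$ be generic. Put $N_\delta=V[G_{m_\delta}]$ and
\[
U_\delta=F^\delta_{m_\delta},\qquad U=\bigcup_{\delta<\omega_1}U_\delta.
\]
By the c.c.c., every real of $V[G]$ belongs to some $N_\delta$. The functions $U_\delta$ increase with $\delta$, so $U$ is a function. We check its properties in $V[G]$.

\emph{$U$ is contained in $A$.} Suppose that $\pair{x,y}\in U$ and $A(x,y)$ fails. For large $\delta$, the pair lies in $U_\delta$, and $N_\delta$ contains a witness to the failure. Then $A(x,y)$ fails in $N_\delta$, contrary to the soundness of $F^\delta$.

\emph{$U$ is $\Pi^1_{k+1}$.} No member of $U$ is coded in $I$, because each $m_\delta$ obeys $F^\delta$. Every other real is coded in $I$, by Lemma~\ref{step}(1). So $U=\{z:\neg\Phi(z)\}$ by Lemma~\ref{exact}.

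\emph{$U$ has the same domain as $A$.} Suppose that $A(x,y)$ holds. If $\pair{x,y}\in U$ we are done. Otherwise this pair is coded in $m_\delta$ for some least $\delta$. The node of $m_0$ and the nodes added at limits carry the empty name, so $\delta$ is a successor. Since $A(x,y)$ holds in $N_\delta$, Lemma~\ref{step}(2) gives $x\in\dom U_\delta$.
\end{proof}

\begin{corollary}
There is a $\sigma$-centered, hence cardinal-preserving, forcing extension of $L$ which satisfies $\CH$ and the $\Pi^1_3$-uniformization property.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{main} in $L$ with $k=2$. The constructible wellorder of the reals is $\Sigma^1_2$-good by \cite{Addison}; see also \cite[5A]{Mos}. Hypothesis (H2) is Shoenfield's absoluteness theorem.
\end{proof}

\section[The canonical inner models Mn]{The canonical inner models $M_n$}\label{sec:Mn}

Let $1\le n<\omega$ and assume, as in \cite{H1}, that $M_n^\#$ exists. No change to the construction is needed over $M_n$. We only have to quote the analogues of the theorems of Addison and Shoenfield.

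\begin{fact}[Steel \cite{Steel}]\label{steel}
The model $M_n$ satisfies that there are $n$ Woodin cardinals and that its order of construction, restricted to the reals, is a $\Sigma^1_{n+2}$-good wellorder.
\end{fact}

This is often quoted only as the existence of a $\Delta^1_{n+2}$ wellorder. Goodness comes from the same definition. It asserts the existence of a suitable countable initial segment of $M_n$, and such a segment contains all predecessors of each of its reals.

\begin{fact}[Martin, Solovay, Steel, Woodin]\label{absolute}
The following is provable in $\ZFC$. If there are $n-1$ Woodin cardinals and a measurable cardinal above them, then $\Sigma^1_{n+2}$ formulas with real parameters are absolute between $V$ and every extension by a forcing of size at most $\aleph_1$.
\end{fact}

For $n=1$ see \cite{MSol}. The general case combines the Martin--Solovay tree with \cite{MSt}; see \cite{SteelDM} for these methods, and \cite{Schlicht} for a proof from closure under $M_{n-1}^\#$.

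\begin{theorem}
There is a $\sigma$-centered, hence cardinal-preserving, forcing extension of $M_n$ which satisfies $\CH$ and the $\Pi^1_{n+3}$-uniformization property.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{main} in $M_n$ with $k=n+2$. Fact~\ref{steel} gives (H1). Let $\PP$, $\QQ$ and $G$ be as in (H2). Small forcing preserves Woodin cardinals \cite{HW}, so $M_n[G\cap\PP]$ has $n$ of them, and the largest is a limit of measurable cardinals. The model $M_n[G]$ is an extension of $M_n[G\cap\PP]$ by a quotient forcing of size at most $\aleph_1$. So Fact~\ref{absolute}, applied in $M_n[G\cap\PP]$, gives (H2).
\end{proof}

\section{A further problem}

Our proof uses (H2) to keep a pair out of $A$ once it has been forced out. Over $L$ this hypothesis fails for $k\geq3$, since the existence of a nonconstructible real is a $\Sigma^1_3$ statement. In \cite{H3} the lack of absoluteness is overcome by means of certified witnesses and higher coding predicates. We do not know whether these can be combined with maximal rules.

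\begin{question}
Let $n\geq4$. Is there a $\sigma$-centered forcing over $L$ which forces the $\Pi^1_n$-uniformization property?
\end{question}

\end{document}
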